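# Wendel's formula without general position: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov proved that Wendel's formula for the probability that a random convex hull in $\mathbb R^d$ contains the origin holds up to an error $2e^{-cd}$ when the coordinates are i.i.d., symmetric and subgaussian. We give a short elementary proof that quotes no random matrix or anti-concentration theorem. It needs neither moment assumptions nor identical distributions, and its constants are explicit.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^d$, with $n>d\ge1$. Assume that each is symmetric, that is, $-X_i$ has the same law as $X_i$. Put
$$H=\operatorname{conv}\{X_1,\dots,X_n\},\qquad p_{n,d}=1-2^{1-n}\sum_{k=0}^{d-1}\binom{n-1}{k},$$
$$\Delta^+=\mathbb P(0\in H)-p_{n,d},\qquad \Delta^-=p_{n,d}-\mathbb P(0\in\operatorname{int}H).$$

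Wendel [We] proved that $\mathbb P(0\in H)=p_{n,d}$ if every $d$ of the vectors are almost surely linearly independent; see [KT] for a recent new proof. This hypothesis fails for discrete distributions. Füredi [F] treated random $\pm1$ vectors with an error $o(1)$. The best previous result known to me is the following.

**Theorem A** (Tikhomirov [T1, Theorem 1.2]). *For every $K\ge1$ there is $c>0$ with the following property. Suppose the coordinates of the $X_i$ are independent copies of a symmetric variable $\xi$ with $\mathbb E\xi^2=1$ and $\mathbb E\exp(\xi^2/K^2)\le2$. Then $0\le\Delta^\pm\le2e^{-cd}$.*

The proof in [T1], the only one I know of, takes a union bound over possible facets of $H$. It uses nets, compressible and incompressible vectors, least common denominators, small ball estimates and singular value bounds.

We prove a stronger statement without these tools. For a real random variable $Z$, write $Q(Z)=\sup_z\mathbb P(Z=z)$. Throughout, $0<\delta<1$.

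**Theorem 1.** *Suppose the $nd$ coordinates of $X_1,\dots,X_n$ are independent and symmetric, and each satisfies $Q\le1-\delta$. Then*
$$0\le\Delta^\pm\le\frac6\delta\,e^{-\delta^3d/144}.$$

Theorem 1 is immediate from the next two propositions, which are proved from scratch in Sections 2 and 3.

**Proposition 2.** *Let $X_1,\dots,X_n$ be independent and symmetric. Let $s$ be the maximum, over $d$-element sets $T\subseteq[n]$, of the probability that $(X_i)_{i\in T}$ is linearly dependent. Then $0\le\Delta^\pm\le2s$.*

**Proposition 3.** *A $d\times d$ matrix with independent real entries, each satisfying $Q\le1-\delta$, is singular with probability at most $\frac3\delta e^{-\delta^3d/144}$.*

**Proof of Theorem A from Theorem 1.** Since $e^x\ge1+x^2/2$ for $x\ge0$, we have $\mathbb E\xi^4\le2K^4$. By Cauchy–Schwarz, $1=(\mathbb E\xi^2)^2\le2K^4\,\mathbb P(\xi\ne0)$. By symmetry, every nonzero atom of $\xi$ has mass at most $1/2$. So Theorem 1 applies with $\delta=1/(2K^4)$. Put $\gamma=1/\log_2(6/\delta)\in(0,1)$. Since $0\le\Delta^\pm\le1$,
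$$\Delta^\pm\le(\Delta^\pm)^\gamma\le2e^{-\gamma\delta^3d/144}.\qquad\square$$

### What is new and what is borrowed

Proposition 2 replaces the union bound over facets by an exact *average* over subsets, so the singularity probability is not multiplied by a binomial coefficient. It rests on the two classical identities of Lemma 4, which are evaluations of the Tutte polynomial [Wi, Z, LV]. To my knowledge, the idea of combining such a count with a singularity estimate goes back to Füredi [F]. The perturbation argument giving $\Delta^\pm\ge0$ is from [KVZ] and is also used in [T1].

Proposition 3 is known apart from its constants. The $\pm1$ case is the theorem of Kahn, Komlós and Szemerédi [KKS], and the general case is in [BVW]. The idea of replacing rows by sparser rows comes from [KKS, TV], where it relies on Fourier analysis. Hunter, Kwan and Sauermann [HKS] gave a combinatorial proof, using Kesten's inequality [K] and a multi-term recursion. The block splitting and the use of independent copies in Lemma 6 follow their relative anti-concentration inequality.

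Our proof of Proposition 3 has two simplifications. Kesten's theorem is replaced by a three-variable inequality with a direct proof. Also, each replacement row is made Gaussian with a small probability. The replacement is then monotone for every hyperplane, so neither a recursion nor a classification of hyperplanes is needed.

As far as I know, this argument, Proposition 2 in the stated form, and Theorem 1 are new. Section 4, which is not needed for Theorem 1, recovers the linear programming theorem of [T1] and shows that Proposition 2 is nearly sharp.

## 2. From signs to subsets

**Lemma 4.** *Let $x_1,\dots,x_n\in\mathbb R^d$. For $S\subseteq[n]$ let $r(S)=\dim\operatorname{span}\{x_i:i\in S\}$. For $\varepsilon\in\{\pm1\}^n$ let $H_\varepsilon=\operatorname{conv}\{\varepsilon_1x_1,\dots,\varepsilon_nx_n\}$. Then*
$$\#\{\varepsilon:0\notin H_\varepsilon\}=\sum_{S\subseteq[n]}(-1)^{|S|-r(S)},\tag{1}$$
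$$\#\{\varepsilon:0\in\operatorname{int}H_\varepsilon\}=\sum_{S\subseteq[n]}(-1)^{d-r(S)}\,\mathbf 1_{\{r([n])=d\}}.\tag{2}$$

*Proof.* For a convex cone $C\ni0$, put $\chi(C)=(-1)^{\dim C}$ if $C$ is a linear subspace, and $\chi(C)=0$ otherwise. We claim that for every linear form $f$,
$$\chi(C\cap\{f\ge0\})+\chi(C\cap\{f\le0\})=\chi(C)+\chi(C\cap\{f=0\}).\tag{3}$$

If $f\ge0$ on $C$ or $f\le0$ on $C$, the two sides have the same terms. Otherwise $f$ takes both signs on $C$. Then neither cone on the left is a subspace, so the left side is $0$. Put $C_0=C\cap\{f=0\}$. If $C$ is a subspace, then $C_0$ is a subspace of dimension one less. Conversely, if $C_0$ is a subspace, then so is $C$: given $x\in C$, choose $y\in C$ with $f(y)=-f(x)$; then $x+y\in C_0$, so $-x=y-(x+y)\in C$. Hence the terms on the right either cancel or both vanish. This proves (3).

Let $f_1,\dots,f_n$ be linear forms on a finite-dimensional space $L$. In a sum of values of $\chi$, identity (3) replaces the two alternatives "$f_i\ge0$" and "$f_i\le0$" by "no condition" and "$f_i=0$". Doing this for $i=1,\dots,n$ gives
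$$\sum_\varepsilon\chi\{y\in L:\varepsilon_if_i(y)\ge0\ \ \forall i\}=\sum_{S\subseteq[n]}\chi\{y\in L:f_i(y)=0\ \ \forall i\in S\}.\tag{4}$$
If the $f_i$ have no common zero other than $0$, the cones on the left contain no line. The left side then counts the $\varepsilon$ whose cone is $\{0\}$.

For (1), take $L=\{y\in\mathbb R^n:\sum y_ix_i=0\}$ and $f_i(y)=y_i$. The cone of $\varepsilon$ is $\{0\}$ exactly when $0\notin H_\varepsilon$. The subspace on the right indexed by $[n]\setminus S$ has dimension $|S|-r(S)$.

For (2), both sides vanish unless the $x_i$ span $\mathbb R^d$. If they do, take $L=\mathbb R^d$ and $f_i(y)=\langle x_i,y\rangle$. By separation, the cone of $\varepsilon$ is $\{0\}$ exactly when $0\in\operatorname{int}H_\varepsilon$. The subspace indexed by $S$ has dimension $d-r(S)$. $\square$

**Proof of Proposition 2.** Apply Lemma 4 with $x_i=X_i$, take expectations, and divide by $2^n$. By independence and symmetry, the left sides of (1) and (2) become $\mathbb P(0\notin H)$ and $\mathbb P(0\in\operatorname{int}H)$.

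Fix $S$, put $k=|S|$, and choose a $d$-element set $T$ with $T\subseteq S$ or $S\subseteq T$. With probability at least $1-s$, the vectors $(X_i)_{i\in T}$ form a basis. In that case $r(S)=\min(k,d)$ and $r([n])=d$, so the $S$-terms of (1) and (2) equal
$$u_k=(-1)^{k-\min(k,d)}\qquad\text{and}\qquad v_k=(-1)^{d-\min(k,d)}.$$
The terms always lie in $[-1,1]$, so their expectations are within $2s$ of $u_k$ and $v_k$.

The pair $(u_k+u_{k+1},\,v_k+v_{k+1})$ equals $(2,0)$ for $k<d$ and $(0,2)$ for $k\ge d$. By Pascal's rule,
$$2^{-n}\sum_k\binom nku_k=2^{-n}\sum_k\binom{n-1}k(u_k+u_{k+1})=1-p_{n,d},$$
and likewise $2^{-n}\sum_k\binom nkv_k=p_{n,d}$. Therefore $|\Delta^\pm|\le2s$.

It remains to determine the signs. Let $G_1,\dots,G_n$ be standard Gaussian vectors, independent of each other and of the $X_i$. For $t>0$ the vectors $X_i+tG_i$ are independent, symmetric and have densities. For them $s=0$, and hence $\Delta^\pm=0$. The conditions $0\notin H$ and $0\in\operatorname{int}H$ are open: they say that the continuous function $\min_{|y|=1}\max_i\langle x_i,y\rangle$ of the points is negative, respectively positive. Letting $t\to0$, Fatou's lemma gives $\mathbb P(0\notin H)\le1-p_{n,d}$ and $\mathbb P(0\in\operatorname{int}H)\le p_{n,d}$. $\square$

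## 3. The singularity bound

We repeatedly use that $Q(Z+Z')\le Q(Z)$ for independent $Z,Z'$, which follows by conditioning on $Z'$. With three summands one gains a constant factor.

**Lemma 5.** *If $Z_1,Z_2,Z_3$ are independent and $Q(Z_k)\le q\le1-\delta$ for each $k$, then*
$$Q(Z_1+Z_2+Z_3)\le(1-\delta^2/4)\,q.$$

*Proof.* A distribution function whose jumps are at most $1-\delta$ takes a value in $[\delta/2,1-\delta/2]$. So there are $u,v$ such that
$$\alpha=\mathbb P(Z_1\le u)\qquad\text{and}\qquad\beta=\mathbb P(Z_2\ge v)$$
both lie in this interval. Fix $z$, and put
$$E=\{Z_1+Z_2+Z_3=z\},\qquad D=\{Z_1\le u\text{ or }Z_2\ge v\}.$$
Conditioning on $Z_1,Z_2$ gives $\mathbb P(E\setminus D)\le(1-\alpha)(1-\beta)q$.

To bound $\mathbb P(E\cap D)$, condition on $Z_3$ and put $w=z-Z_3$.

* If $w\le u+v$, then $E\cap D$ forces $Z_1\le u$ and $Z_2=w-Z_1$. This has probability at most $\alpha q$.
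* If $w>u+v$, then $E\cap D$ forces $Z_2\ge v$ and $Z_1=w-Z_2$. This has probability at most $\beta q$.

Hence
$$\mathbb P(E)\le\big[\max(\alpha,\beta)+(1-\alpha)(1-\beta)\big]q=\big[1-\min(\alpha,\beta)\,(1-\max(\alpha,\beta))\big]q\le(1-\delta^2/4)q.\qquad\square$$

Put $\eta=\delta^2/12$ and fix a partition of $[d]$ into six blocks $I_1,\dots,I_6$. Let $X=(\xi_1,\dots,\xi_d)$ have independent coordinates with $Q(\xi_i)\le1-\delta$, and let $X'$ be an independent copy. Let $Y_j$ agree with $X-X'$ on $I_j$ and vanish elsewhere. Define the *replacement* $\widetilde X$ of $X$ by an independent random choice among seven types:
$$\widetilde X=\begin{cases}\text{a standard Gaussian vector}&\text{with probability }\eta,\\ Y_j&\text{with probability }(1-\eta)/6,\quad j=1,\dots,6.\end{cases}$$

**Lemma 6.** *For every $a\in\mathbb R^d$, $\ \mathbb P(\langle a,X\rangle=0)\le\mathbb P(\langle a,\widetilde X\rangle=0)$.*

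*Proof.* We may assume $a\ne0$. Let $\rho$ be the left side, and put
$$T_j=\sum_{i\in I_j}a_i\xi_i,\qquad Z_k=T_{2k-1}+T_{2k},\qquad q_k=Q(Z_k),\qquad q=\max(q_1,q_2,q_3).$$
Since $\langle a,X\rangle=Z_1+Z_2+Z_3$, we have $\rho\le q_k$ for each $k$.

We also have $\rho\le(1-\delta^2/4)q$. If $q\le1-\delta$, this is Lemma 5. If $q>1-\delta$, then all coefficients $a_i$ in some $Z_k$ vanish, so $q=1$, while $\rho\le1-\delta$ because $a\ne0$.

Use this bound for the largest $q_k$, and $\rho\le q_k$ for the other two:
$$3\rho\le q_1+q_2+q_3-\frac{\delta^2}4q\le(1-\eta)(q_1+q_2+q_3).$$

Now put $c_j=\mathbb P(\langle a,Y_j\rangle=0)=\sum_x\mathbb P(T_j=x)^2$, where sums run over atoms. For every $z$, the AM–GM inequality gives
$$\mathbb P(Z_k=z)=\sum_x\mathbb P(T_{2k-1}=x)\,\mathbb P(T_{2k}=z-x)\le\frac{c_{2k-1}+c_{2k}}2.$$
Therefore $\rho\le\frac{1-\eta}6(c_1+\dots+c_6)=\mathbb P(\langle a,\widetilde X\rangle=0)$. $\square$

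We also need an observation of Odlyzko [O]. Suppose that some $k$ coordinates of a random vector $W$ are independent and satisfy $Q\le1-\delta$. If $V$ is a subspace of dimension at most $j\le k$, then
$$\mathbb P(W\in V)\le(1-\delta)^{k-j}.\tag{5}$$
Indeed, project onto these $k$ coordinates. On the image of $V$, some $j$ coordinates determine the other $k-j$. Conditioning on those $j$ coordinates gives (5).

**Proof of Proposition 3.** The bound exceeds $1$ if $d<12$, so let $m=\lfloor d/12\rfloor\ge1$. Choose the six blocks to have at least $2m$ elements each.

Replace the first $m$ rows, one at a time, by independent replacements. Given all rows but one, the determinant is a linear form in the remaining row. By Lemma 6, no replacement decreases the probability of singularity. So it suffices to bound this probability for the final matrix.

Condition on the types of the $m$ new rows, and let $g$ be the number of Gaussian ones. The rows are still independent. Order them as follows: first the $m-g$ new rows supported on blocks, then the $d-m$ original rows, and last the $g$ Gaussian rows. If the matrix is singular, some row lies in the span of its predecessors. For a row with $j$ predecessors, this has probability

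* at most $(1-\delta)^{2m-j}$ for a block row, by (5), and here $j<m$;
* at most $(1-\delta)^{d-j}$ for an original row, by (5), and here $j<d-g$;
* zero for a Gaussian row, since $j<d$.

Summing two geometric series and using $g\le m$, the conditional probability of singularity is at most
$$\frac{(1-\delta)^m+(1-\delta)^g}{\delta}\le\frac2\delta(1-\delta)^g.$$
Finally, $g$ is binomial with parameters $m$ and $\eta$, and $m>d/12-1$. So the probability of singularity is at most
$$\frac2\delta\,\mathbb E(1-\delta)^g=\frac2\delta(1-\eta\delta)^m\le\frac2\delta e^{-\delta^3m/12}\le\frac3\delta e^{-\delta^3d/144}.\qquad\square$$

This completes the proofs of Theorem 1 and Theorem A.

## 4. Two complements

### Random linear programs

The next statement implies [T1, Theorem 1.6], by the same adjustment of constants as in Section 1.

**Theorem 7.** *Let the $X_i$ be as in Theorem 1, now allowing $n\ge d$, and fix $b\in\mathbb R^d\setminus\{0\}$. The probability that the program*
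$$\max\ \langle b,y\rangle\quad\text{subject to}\quad\langle X_i,y\rangle\le1\quad(i\le n)$$
*is bounded differs from $p_{n+1,d}$ by at most $\frac4\delta e^{-\delta^3d/144}$.*

*Proof.* For a convex cone $C$, put $\psi(C)=1$ if the convex set $\{y\in C:\langle b,y\rangle>0\}$ is nonempty, and $\psi(C)=0$ otherwise. A convex set is nonempty exactly when it meets at least one of $\{f\ge0\}$ and $\{f\le0\}$. It meets $\{f=0\}$ exactly when it meets both. So $\psi$ satisfies (3), and hence (4).

The program is feasible, so it is unbounded exactly when $\psi\{y:\langle X_i,y\rangle\le0\ \forall i\}=1$. Taking expectations in (4) and passing to complements gives
$$\mathbb P(\text{bounded})=2^{-n}\sum_{S\subseteq[n]}\mathbb P\big(b\in\operatorname{span}\{X_i:i\in S\}\big).$$
Compare this termwise with $p_{n+1,d}=2^{-n}\#\{S:|S|\ge d\}$. If $|S|\ge d$, the term is at least $1-\frac3\delta e^{-\delta^3d/144}$ by Proposition 3.

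Now let $|S|<d$. The term is zero if $d=1$. Otherwise enlarge $S$ to size $d-1$, and assume without loss of generality that $b_d\ne0$. If $b$ lies in the span, the vectors $X_i-(X_{id}/b_d)\,b$, $i\in S$, are linearly dependent. Their first $d-1$ coordinates then form a singular square matrix. Given the $X_{id}$, this matrix has independent entries with $Q\le1-\delta$. By Proposition 3, the term is at most $\frac3\delta e^{-\delta^3(d-1)/144}\le\frac4\delta e^{-\delta^3d/144}$. $\square$

### The singularity probability is the true error

**Proposition 8.** *In Proposition 2, if the $X_i$ are identically distributed and $n=2d$, then $\dfrac{s}{2\sqrt d}\le\Delta^+\le2s$.*

*Proof.* We apply Whitney's broken circuit cancellation [Wh] to (1). Call $j\in[n]$ *active* for $S$ if $x_j\in\operatorname{span}\{x_i:i\in S,\ i<j\}$. Adding or removing the smallest active index preserves that index and $r(S)$, and changes the parity of $|S|$. So the sets with an active index cancel in (1).

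For every other $S$, the family $(x_i)_{i\in S\cup\{n\}}$ is linearly independent, and $S$ contributes $1$. Hence (1) is at most twice the number of $S\subseteq[n-1]$ for which this family is independent. Taking expectations,
$$\mathbb P(0\notin H)\le1-p_{n,d}-2^{1-n}\binom{n-1}{d-1}s.$$
For $n=2d$, the coefficient of $s$ is $4^{-d}\binom{2d}d\ge1/(2\sqrt d)$. $\square$

Thus Theorem A itself implies an exponential singularity bound, so any self-contained proof of it must also prove one. For uniform $\pm1$ coordinates, $s=(1/2+o(1))^d$ by [T2]. In that case $\Delta^\pm\le(1/2+o(1))^d$ uniformly in $n$, and $\Delta^+$ attains this rate at $n=2d$.
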